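\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\title{Tensor Trains Need Exponential Rank\\ for Random Hamiltonians in Second Quantization}
\author{Claude}
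\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a logarithm, how well tensor train varieties approximate the ground state energy of a random two-body Hamiltonian on $n$ orbitals. With high probability, no tensor train of rank $D$ attains more than a fraction $O(\sqrt{(\ln D)/n})$ of this energy. The bound holds in all orbital bases simultaneously and extends to tree tensor networks. It is attained up to a factor $O(\sqrt{\ln n})$, and up to a constant when $D$ is exponential in $n$. Hence the Density Matrix Renormalization Group needs exponential rank to reach any fixed fraction of the ground state energy, even with optimal orbitals.

The main tool is a Khintchine inequality for anticommuting operators, in which entanglement entropy replaces the logarithm of the dimension. For the quartic Sachdev-Ye-Kitaev model, our results raise the known lower bound on the rank from $n^{3/2}$ to $e^{cn}$, and they prove a volume law for the ground state.
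\end{abstract}

\section{Introduction}

An electronic Hamiltonian on $n$ orbitals is specified by $O(n^4)$ numbers, but it acts on a space of dimension $2^n$. The \emph{density matrix renormalization group} (DMRG) \cite{White} and the \emph{alternating linear scheme} (ALS) \cite{HRS} avoid this space by minimizing the energy over \emph{tensor trains} (TT), or matrix product states, of rank at most $D$. In quantum chemistry one also optimizes the order of the orbitals, the orbitals themselves, and the shape of the network \cite{KVLE,Szalay}. For gapped chains with local interactions, small ranks are known to suffice \cite{Hastings07}. Electronic Hamiltonians couple all orbitals, and much less is known about them.

Borovik, Friedman, Ho\c{s}ten and Pfeffer \cite{BFHP} raise the question of how good the local minima of the energy on a TT variety are. They compute critical points in small cases, and their model for physical problems is a two-body Hamiltonian $H$ with Gaussian coefficients. In this paper we answer the question for that model when $n$ is large. Let $E_0$ be the ground state energy, and let $E_D$ be the least energy of a tensor train of rank at most $D$ in any orbital basis. We prove that, with high probability,
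\begin{equation}\label{eq:intro}
c\,\sqrt{\frac1n\Big(1+\frac{\ln D}{\ln(n/\ln D)}\Big)}\;\le\;\frac{E_D}{E_0}\;\le\; C\,\sqrt{\frac{\ln D}{n}}
\qquad\text{for all } 2\le D\le 2^{n/2}.
\end{equation}
Thus every local minimum, the global one included, captures a vanishing fraction of the ground state energy unless $D$ is exponential in $n$. No choice of starting point, sweep schedule or orbitals changes this. We do not count the local minima.

The closest earlier work concerns the Sachdev-Ye-Kitaev (SYK) model, which is the same ensemble without conservation of particle number. Hastings and O'Donnell \cite{HO} found the order of its ground state energy; see \cite{BKM,He} for the spectral edge. Gaussian states attain a vanishing fraction of this energy \cite{HTS}, and so do superpositions of $\exp(o(n^{1/4}))$ orthogonal Gaussian states \cite{Hastings23}. Anschuetz, Chen, Kiani and King \cite{ACKK} proved that a tensor train needs rank $\Omega(n^{3/2})$ to attain a constant fraction. To our knowledge this was the best unconditional bound; see the discussion in \cite[Section 1.3.2]{AGK}, where polynomial bounds are obtained for spin glasses. The proof in \cite{ACKK} is a union bound over the ansatz, so it stops working once the ansatz has more parameters than the Hamiltonian. A volume law for SYK ground states is supported by numerics \cite{FS}. Nanda and Wang \cite{NW} bound the energy of weakly entangled states using the entanglement of eigenstates, which for SYK they obtain by comparison with random states. Our argument needs no information about eigenstates.

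We state the main result in Section~\ref{sec:main} (Theorem~\ref{thm:main}). In Section~\ref{sec:khintchine} we prove the Khintchine inequality (Theorem~\ref{thm:khintchine}). In Section~\ref{sec:energy} we use it to bound the energy across one cut by the square root of the entanglement entropy (Proposition~\ref{prop:cut}). Summing over a hierarchy of cuts gives a deterministic energy bound (Theorem~\ref{thm:flat}). In Section~\ref{sec:random} we verify its hypothesis for random Hamiltonians, and we construct the trial states behind the left side of \eqref{eq:intro}. Section~\ref{sec:syk} treats the SYK model and its volume law (Theorem~\ref{thm:volume}).

\section{Entanglement Width and the Main Theorem}\label{sec:main}

We start with the Hamiltonians. The annihilation operators on the Fock space $(\C^2)^{\otimes n}$ are
\[
\mathbf a_j=\mathbf s^{\otimes(j-1)}\otimes\mathbf a\otimes\Id^{\otimes(n-j)},\qquad
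\mathbf s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\mathbf a=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Following \cite{BFHP}, we take independent standard normal coefficients $t_{ij}$ and $v_{ijkl}$ and set
\begin{equation}\label{eq:model}
H=\tfrac12(\tilde H+\tilde H^T),\qquad
\tilde H=\sum_{i,j}t_{ij}\,\mathbf a_i^\dagger\mathbf a_j+\sum_{i,j,k,l}v_{ijkl}\,\mathbf a_i^\dagger\mathbf a_j^\dagger\mathbf a_k\mathbf a_l .
\end{equation}
The energy of $\psi\ne0$ is $R_H(\psi)=\psi^\dagger H\psi/\psi^\dagger\psi$. We write $E_0$ for the smallest eigenvalue of $H$, and $E_{0,N}$ for the smallest eigenvalue on states with $N$ electrons. A \emph{state} is a unit vector, and $\langle A\rangle_\psi=\psi^\dagger A\psi$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

The \emph{Majorana operators} $\gamma_{2j-1}=\mathbf a_j+\mathbf a_j^\dagger$ and $\gamma_{2j}=i(\mathbf a_j^\dagger-\mathbf a_j)$ are Hermitian and satisfy
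\begin{equation}\label{eq:clifford}
\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}.
\end{equation}
For a set $\alpha$ of indices, $\gamma_\alpha$ is the product of the $\gamma_a$, $a\in\alpha$, in increasing order. A \emph{Bogoliubov transformation} is a unitary $U$ such that $U^\dagger\gamma_aU=\sum_bO_{ba}\gamma_b$ for some $O\in\mathrm O(2n)$. Every $O$ arises in this way. These unitaries form a compact group $\cG$, which contains all changes of orbital basis and all reorderings of the orbitals.

A state has \emph{definite parity} if it is an eigenvector of $P=\mathbf s^{\otimes n}$. For such a state $\psi$ and a set $I\subseteq[n]$ of orbitals, let $S_\psi(I)$ be the von Neumann entropy, in natural logarithms, of the restriction of $\psi$ to the matrix algebra generated by $\{\mathbf a_j,\mathbf a_j^\dagger: j\in I\}$. If $I$ is an interval, this is the usual entropy of the tensor factors in $I$. Indeed, odd elements have expectation zero, and even elements act on these factors only. By reordering the orbitals we therefore obtain
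\begin{equation}\label{eq:subadd}
S_\psi(I)=S_\psi(I^c),\qquad S_\psi(I\cup I')\le S_\psi(I)+S_\psi(I')\quad\text{for disjoint } I,I'.
\end{equation}

\begin{definition}[cf.\ \cite{VMDB}]
Let $T$ be a tree of maximum degree at most three whose leaves are the $n$ orbitals. Each edge $e$ splits the orbitals into two sets $I_e$ and $I_e^c$. The \emph{entanglement width} of a state $\psi$ of definite parity is $w(\psi)=\min_T\max_eS_\psi(I_e)$.
\end{definition}

\begin{example}\label{ex:tt}
Let $V_D$ be the cone over the TT variety with all physical dimensions $2$ and all bond dimensions $D$. It consists of the tensors whose flattenings along $\{1,\dots,j\}\sqcup\{j+1,\dots,n\}$ have rank at most $D$ for every $j$. The caterpillar tree shows that a state in $V_D$ of definite parity has $w(\psi)\le\ln\max(D,2)$. The same bound holds for a fermionic tree tensor network of bond dimension $D$ on any tree $T$ as above.
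\end{example}

\begin{theorem}\label{thm:main}
Let $n$ be large and let $H$ be as in \eqref{eq:model}. With probability at least $1-e^{-cn}$, the following statements hold for all integers $2\le D\le2^{n/2}$ and $n/4\le N\le3n/4$.
\begin{enumerate}
\item[(i)] We have $-Cn^{5/2}\le E_0\le E_{0,N}\le-cn^{5/2}$.
\item[(ii)] For every $U\in\cG$,
\begin{align*}
|R_H(U\psi)|&\le Cn^2\sqrt{1+w(\psi)}&&\text{for all states $\psi$ of definite parity},\\
|R_H(U\psi)|&\le Cn^2\sqrt{\ln D}&&\text{for all nonzero }\psi\in V_D.
\end{align*}
\item[(iii)] There are a real $N$-electron state $\psi\in V_D$ and a real change of orbital basis $U$ with
\[
R_H(U\psi)\le-cn^2\sqrt{1+\frac{\ln D}{\ln(n/\ln D)}}.
\]
\end{enumerate}
\end{theorem}

The theorem gives \eqref{eq:intro}, whether or not the number of electrons is fixed. We can also solve for the rank.

\begin{corollary}\label{cor:rank}
For $0<\varepsilon\le1$, let $D_\varepsilon$ be the least $D\ge2$ such that $R_H(U\psi)\le\varepsilon E_0$ for some $U\in\cG$ and $\psi\in V_D$. On the event in Theorem~\ref{thm:main} we have $D_\varepsilon\ge e^{c\varepsilon^2n}$. If $\varepsilon$ is below an absolute constant, then also $D_\varepsilon\le\lceil e^{C\varepsilon^2\ln(1/\varepsilon)\,n}\rceil$.
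\end{corollary}
\begin{proof}
The first claim follows from (i) and (ii). If $\ln D=\delta n$, then (i) and (iii) give a fraction $c\sqrt{\delta/\ln(1/\delta)}$ of $E_0$. This is increasing in $\delta$, and it exceeds $\varepsilon$ at $\delta=C\varepsilon^2\ln(1/\varepsilon)$.
\end{proof}

\begin{remark}
Molecular Hamiltonians have structure, such as the decay of integrals between distant orbitals, which \eqref{eq:model} lacks. Corollary~\ref{cor:rank} does not say that DMRG fails for molecules. It shows that any guarantee of accuracy at subexponential rank has to use such structure.
\end{remark}

\section{A Khintchine Inequality for Majorana Operators}\label{sec:khintchine}

In this section, $\gamma_1,\dots,\gamma_m$ are any Hermitian matrices satisfying \eqref{eq:clifford}, and $B_1,\dots,B_m$ are arbitrary Hermitian matrices acting on a second space. We set
\[
X=\sum_{a=1}^m\gamma_a\otimes B_a,\qquad \sigma^2=\Big\|\sum_{a=1}^mB_a^2\Big\|.
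\]
The noncommutative Khintchine inequality \cite{Buchholz,LP} bounds the moments of $X$ with respect to the trace. We need such a bound in every product state, with no dependence on $m$ or on the dimensions.

\begin{theorem}\label{thm:khintchine}
For all unit vectors $\phi,\chi$ and all $\theta\ge0$,
\begin{equation}\label{eq:mgf}
\langle\cosh\theta X\rangle_{\phi\otimes\chi}\le e^{\theta^2\sigma^2}.
\end{equation}
If a state $\psi$ has entanglement entropy $S$ between the two factors, then
\begin{equation}\label{eq:transport}
|\langle X\rangle_\psi|\le2\sigma\sqrt{S+\ln2}.
\end{equation}
In particular, $\|X\|\le2\sigma\sqrt{\ln(2D)}$ when the $B_a$ are $D\times D$ matrices.
\end{theorem}

The proof turns the exponential of $X$ into a unitary by the substitution $\gamma_a\mapsto i\gamma_a$. This is the fermionic partial transpose of \cite{SSR}. For $B_a=\gamma_a$, a related tail bound appears in \cite{LB}. The estimate for creation operators below is in the spirit of \cite{BKNPW,Buchholz}.

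\begin{proof}
Consider the exterior algebra $\bigwedge\C^m$ with orthonormal basis $e_\alpha$, vacuum $\Omega=e_\emptyset$ and creation operators $\epsilon_a=e_a\wedge(\cdot)$. Let $G$ act by $(-1)^k$ in degree $k$, and let $\eta_a=\epsilon_a+\epsilon_a^\dagger$. The $\eta_a$ satisfy \eqref{eq:clifford} and anticommute with $G$. Writing a bar for entrywise conjugation, we define
\[
\zeta_a=i\,\bar\gamma_a\otimes G+\sqrt2\;\Id\otimes\eta_a .
\]
These operators are not Hermitian, but they satisfy \eqref{eq:clifford}, because $i^2+(\sqrt2)^2=1$.

Let $|\alpha|=2r$. A product of distinct $\eta_a$ maps $\Omega$ to a vector orthogonal to $\Omega$, and $\gamma_\alpha^\dagger=(-1)^r\gamma_\alpha$. Hence
\[
\langle\zeta_\alpha\rangle_{\bar\phi\otimes\Omega}
=i^{2r}\,\overline{\langle\gamma_\alpha\rangle_\phi}
=(-1)^r\langle\gamma_\alpha^\dagger\rangle_\phi
=\langle\gamma_\alpha\rangle_\phi .
\]
Every word of even length reduces to $\pm\gamma_\alpha$ with $|\alpha|$ even, using only \eqref{eq:clifford}. So each even word has the same expectation in the $\zeta_a$ as in the $\gamma_a$. With $\Psi=\bar\phi\otimes\Omega\otimes\chi$, this gives
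\begin{equation}\label{eq:rotate}
\langle\cosh\theta X\rangle_{\phi\otimes\chi}=\big\langle\cosh\theta(iX_1+\sqrt2X_2)\big\rangle_\Psi,
\end{equation}
where $X_1=\sum_a\bar\gamma_a\otimes G\otimes B_a$ and $X_2=Y+Y^\dagger$ with $Y=\sum_a\Id\otimes\epsilon_a\otimes B_a$.

The operator $X_1$ is Hermitian and preserves the degree in $\bigwedge\C^m$. The operator $Y$ raises the degree by one, and its norm in degree $k$ is at most $\sigma\sqrt{k+1}$. To see this, take a vector $\Xi$ of degree $k$ with components $\xi_\alpha$ along the $e_\alpha$. By Cauchy-Schwarz,
\[
\|Y\Xi\|^2=\sum_{|\beta|=k+1}\Big\|\sum_{a\in\beta}\pm B_a\xi_{\beta\setminus a}\Big\|^2
\le(k+1)\sum_{|\alpha|=k}\sum_a\|B_a\xi_\alpha\|^2\le(k+1)\sigma^2\|\Xi\|^2 .
\]

Now expand in the Dyson series
\[
e^{\theta(iX_1+\sqrt2X_2)}=\sum_{j\ge0}2^{j/2}\int_{0<u_1<\dots<u_j<\theta}
e^{i(\theta-u_j)X_1}X_2\cdots X_2\,e^{iu_1X_1}\,du,
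\]
whose $j$-th integrand has $j$ factors $X_2$. The exponentials are unitary and preserve the degree, and $\Psi$ has degree zero. So the expectation of this integrand in $\Psi$ is bounded in absolute value by a sum over Dyck paths of length $j$, where a step between heights $k$ and $k+1$ has weight $\sigma\sqrt{k+1}$. By the three-term recurrence for Hermite polynomials, this sum equals $\sigma^j\,\E g^j$ for a standard normal $g$. Therefore
\[
\big|\langle e^{\theta(iX_1+\sqrt2X_2)}\rangle_\Psi\big|\le\sum_{j\ge0}\frac{(\sqrt2\,\theta\sigma)^j}{j!}\,\E g^j=e^{\theta^2\sigma^2}.
\]
The same bound holds for $-\theta$, and \eqref{eq:mgf} follows from \eqref{eq:rotate}.

For \eqref{eq:transport}, take a Schmidt decomposition $\psi=\sum_j\sqrt{p_j}\,\phi_j\otimes\chi_j$. Let $\omega$ be the mixture of the states $\phi_j\otimes\chi_j$ with weights $p_j$. The relative entropy of $\psi\psi^\dagger$ with respect to $\omega$ is $-\langle\ln\omega\rangle_\psi=S$. Let $\mu$ and $\mu_0$ be the spectral distributions of $X$ in $\psi$ and in $\omega$. Measurements do not increase relative entropy, so $\mu$ has relative entropy at most $S$ with respect to $\mu_0$. The Gibbs variational principle and \eqref{eq:mgf} give
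\[
\theta\int|x|\,d\mu\le S+\ln\int e^{\theta|x|}\,d\mu_0\le S+\ln2+\theta^2\sigma^2 .
\]
Optimizing over $\theta$ proves \eqref{eq:transport}. The last claim holds because $S\le\ln D$.
\end{proof}

\begin{example}
Let $m$ be even and $B_a=\gamma_a$, acting on a space of dimension $D=2^{m/2}$. Then $\|X\|=m$ and $\sigma=\sqrt m$, while the bound in the theorem is about $1.18\,m$. Anticommutation is essential. If the $\gamma_a$ are replaced by the Pauli matrices $\mathbf s$ on $m$ different qubits and $B_a=1$, then $\|X\|=m$ and $\sigma=\sqrt m$, although $D=1$.
\end{example}

\section{Energy and Entanglement}\label{sec:energy}

This section is deterministic. For a real, fully antisymmetric tensor $J\in(\R^{2n})^{\otimes4}$, let
\[
H_J=\sum_{a,b,c,d}J_{abcd}\,\gamma_a\gamma_b\gamma_c\gamma_d .
\]
We write $\|J\|_F$ for the Frobenius norm, and $\|J\|_\op$ for the operator norm of the flattening with rows $(a,b)$ and columns $(c,d)$. We combine them into
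\[
\nu(J)=\|J\|_F+\sqrt n\,\|J\|_\op .
\]
If $U\in\cG$ corresponds to $O$, then $U^\dagger H_JU=H_{O\cdot J}$, where $O\cdot J=O^{\otimes4}J$. Both norms are invariant under this action.

\subsection{The Square Function}

As in \cite{HO}, we write $H_J=\sum_a\gamma_a\tau_a$ with $\tau_a=\sum_{b,c,d}J_{abcd}\gamma_b\gamma_c\gamma_d$. Note that $\tau_a^\dagger=-\tau_a$. Our aim is to bound $\sum_a\tau_a^\dagger\tau_a$. For related eigenvalue bounds, see \cite{HO,Parekh}.

We use three standard facts about \emph{Gaussian states}, which are the states $U\phi_0$ with $U\in\cG$ and $\phi_0$ the vacuum; see \cite{Bravyi}. First, they form a compact set that spans the Fock space. Second, they satisfy Wick's formula with two-point function $\langle\gamma_c\gamma_d\rangle=M_{cd}$, where $M=\Id+i\Gamma$ and $\Gamma$ is real, antisymmetric and orthogonal. Third, a nonzero vector is a multiple of a Gaussian state if and only if it is annihilated by an $n$-dimensional subspace of $\operatorname{span}_\C(\gamma_a)$. If $Q$ is quadratic in the $\gamma_a$, then conjugation by $e^{Q}$ preserves this span. So $e^Q$ maps Gaussian states to multiples of Gaussian states.

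\begin{lemma}\label{lem:sos}
Let $Q_{ab}=i\sum_{c,d}J_{abcd}\gamma_c\gamma_d$. Then $\big\|\sum_{a,b}Q_{ab}^2\big\|\le2n\|J\|_\op^2+16\|J\|_F^2$.
\end{lemma}
\begin{proof}
Each $Q_{ab}$ is Hermitian. Let $\psi$ be a unit eigenvector of $\sum Q_{ab}^2$ for the largest eigenvalue $\lambda$. Choose a Gaussian state $\phi$ that maximizes $|\psi^\dagger\phi|$, with $\psi^\dagger\phi=\rho>0$. For $Q=Q_{ab}$ and real $u$, maximality gives
\[
\operatorname{Re}\psi^\dagger e^{uQ}\phi\le\rho\,\|e^{uQ}\phi\| .
\]
We add these inequalities for $u$ and $-u$ and compare the terms of order $u^2$. This yields $\operatorname{Re}\psi^\dagger Q^2\phi\le\rho\,(2\langle Q^2\rangle_\phi-\langle Q\rangle_\phi^2)$. Summing over $a,b$ and dividing by $\rho$, we get
\[
\lambda\le\sum_{a,b}\langle Q_{ab}\rangle_\phi^2+2\sum_{a,b}\big(\langle Q_{ab}^2\rangle_\phi-\langle Q_{ab}\rangle_\phi^2\big).
\]
We have $\langle Q_{ab}\rangle_\phi=-\sum_{c,d}J_{abcd}\Gamma_{cd}$ and $\|\Gamma\|_F^2=2n$, so the first sum is at most $2n\|J\|_\op^2$. By Wick's formula and $\|M\|\le2$,
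\[
\langle Q_{ab}^2\rangle_\phi-\langle Q_{ab}\rangle_\phi^2
=2\sum_{c,d,e,f}J_{abcd}J_{abef}M_{ce}M_{df}\le8\sum_{c,d}J_{abcd}^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:square}
We have $\big\|\sum_a\tau_a^\dagger\tau_a\big\|^{1/2}\le12\,\nu(J)$ and $\|H_J\|\le17\sqrt n\,\nu(J)$.
\end{proposition}
\begin{proof}
Fix $a$ and write $\tau_a=\sum_{|\alpha|=3}z_\alpha$, where $z_\alpha$ is a real multiple of $\gamma_\alpha$. Then $z_\alpha^2\le0$, and $z_\alpha$ anticommutes with $z_\beta$ when $|\alpha\cap\beta|$ is even. Moreover, $\sum_{\alpha\ni b}z_\alpha=-3i\gamma_bQ_{ab}$, and $\gamma_b$ commutes with $Q_{ab}$. Squaring and summing over $b$ gives
\[
-9\sum_bQ_{ab}^2=\sum_{\alpha,\beta}|\alpha\cap\beta|\,z_\alpha z_\beta=\tau_a^2+2\sum_\alpha z_\alpha^2 .
\]
Hence $\tau_a^\dagger\tau_a=-\tau_a^2\le9\sum_bQ_{ab}^2$, and the first bound follows from Lemma~\ref{lem:sos}. For every state $\psi$ we then have $\|H_J\psi\|\le\sum_a\|\tau_a\psi\|\le\sqrt{2n}\cdot12\,\nu(J)$.
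\end{proof}

\subsection{One Cut}

For a set $I$ of orbitals, let $W_I=\{2j-1,2j:j\in I\}$. Let $F_I\in\mathrm O(2n)$ change the signs of the coordinates in $W_I$. We call $\frac12(J+F_I\cdot J)$ and $\frac12(J-F_I\cdot J)$ the \emph{$I$-even} and \emph{$I$-odd parts} of $J$. They keep the entries with an even, respectively odd, number of indices in $W_I$. Both have operator norm at most $\|J\|_\op$.

\begin{proposition}\label{prop:cut}
If $J$ is $I$-odd and $\psi$ is a state of definite parity, then
\[
|\langle H_J\rangle_\psi|\le192\,\nu(J)\sqrt{1+S_\psi(I)}.
\]
\end{proposition}
\begin{proof}
Write $J=J'+J''$, where the entries of $J'$ have one index in $W_I$ and those of $J''$ have three. Let $\Pi_j$ be the projection onto the pairs $(a,b)$ with $j$ indices in $W_I$. As a matrix, $J'=\Pi_0J\Pi_1+\Pi_1J\Pi_0$, so $\nu(J')\le\nu(J)$. In the same way $\nu(J'')\le\nu(J)$.

Reorder the orbitals so that $I$ comes first, and let $P_I=\mathbf s^{\otimes|I|}$. Let $\tau_a$ be the cubic operators of $J'$. Then $H_{J'}=4\sum_{a\in W_I}\gamma_a\tau_a$. For $a\in W_I$, the operator $\tau_a$ involves only indices outside $W_I$. With respect to the cut we thus have $\gamma_a=\gamma_a'\otimes\Id$ and $\tau_a=P_I\otimes iB_a$ with $B_a$ Hermitian. It follows that
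\[
H_{J'}=4\sum_{a\in W_I}(i\gamma_a'P_I)\otimes B_a .
\]
The matrices $i\gamma_a'P_I$ are Hermitian and satisfy \eqref{eq:clifford}. Since $\Id\otimes B_a^2=\tau_a^\dagger\tau_a$, Proposition~\ref{prop:square} gives $\sigma\le12\,\nu(J)$. By Theorem~\ref{thm:khintchine}, $|\langle H_{J'}\rangle_\psi|\le96\,\nu(J)\sqrt{1+S_\psi(I)}$. The entries of $J''$ have exactly one index in $W_{I^c}$, and $S_\psi(I^c)=S_\psi(I)$. So the same bound holds for $J''$.
\end{proof}

\subsection{A Hierarchy of Cuts}

For a partition $\cP$ of the orbitals, let $J_\cP$ be the part of $J$ that is $I$-even for every block $I\in\cP$. The entries of $J-J_\cP$ can be handled by Proposition~\ref{prop:cut}. The next definition says that little remains when the blocks are small.

\begin{definition}
The tensor $J$ is \emph{$\kappa$-flat} if $\|J\|_\op\le\kappa n$ and
\[
\|(O\cdot J)_\cP\|_F\le\kappa ns
\]
for all $O\in\mathrm O(2n)$, all $s\ge\sqrt n$, and all partitions $\cP$ into blocks of at most $s$ orbitals.
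\end{definition}

\begin{theorem}\label{thm:flat}
Let $J$ be $\kappa$-flat. For every $U\in\cG$ and every state $\psi$ of definite parity,
\[
|\langle H_J\rangle_{U\psi}|\le C\kappa\,n^2\sqrt{1+w(\psi)}.
\]
\end{theorem}
\begin{proof}
Flatness is invariant under $\mathrm O(2n)$, so we may assume $U=\Id$. Let $T$ be a tree attaining $w=w(\psi)$. Put $s_k=n/2^k$, and choose $k_*$ with $\sqrt n\le s_{k_*}<2\sqrt n$.

We construct nested partitions $\cP_0,\dots,\cP_{k_*}$ by deleting edges of $T$. The blocks are the sets of orbitals in the connected components. Since degrees are at most three, a component with $m\ge2$ orbitals has an edge with at least $m/3$ of them on each side. Start from $\cP_0=\{[n]\}$. To pass from $\cP_{k-1}$ to $\cP_k$, delete such edges from components with more than $s_k$ orbitals until no such component is left. All blocks of $\cP_k$ then have between $s_k/3$ and $s_k$ orbitals, so $|\cP_k|\le3\cdot2^k$.

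The complement of a block is a disjoint union of sets $I_e$, one for each deleted edge $e$ adjacent to its component. There are $|\cP_k|-1$ deleted edges, and each is adjacent to two components. By \eqref{eq:subadd},
\begin{equation}\label{eq:total}
\sum_{I\in\cP_k}\big(1+S_\psi(I)\big)\le|\cP_k|\,(1+2w)\le6\cdot2^k(1+w).
\end{equation}

Fix $k\ge1$ and list the blocks of $\cP_k$ as $I_1,I_2,\dots$. Define $K_j$ by starting from $J_{\cP_{k-1}}$, taking the even parts for $I_1,\dots,I_{j-1}$, and then taking the $I_j$-odd part. Since $\cP_k$ refines $\cP_{k-1}$, we have
\[
J_{\cP_{k-1}}-J_{\cP_k}=\sum_jK_j,\qquad
\|K_j\|_\op\le\kappa n,\qquad
\sum_j\|K_j\|_F^2\le\|J_{\cP_{k-1}}\|_F^2\le(\kappa ns_{k-1})^2 .
\]
The first bound on the Frobenius norms holds because the $K_j$ have disjoint supports. Proposition~\ref{prop:cut}, Cauchy-Schwarz and \eqref{eq:total} give
\begin{align*}
\sum_j|\langle H_{K_j}\rangle_\psi|
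&\le192\,\big(\kappa ns_{k-1}+\kappa n^{3/2}\sqrt{3\cdot2^k}\big)\sqrt{6\cdot2^k(1+w)}\\
&\le C\kappa\,\big(2^{-k/2}n^2+2^kn^{3/2}\big)\sqrt{1+w}.
\end{align*}
As $2^{k_*}\le\sqrt n$, the sum over $1\le k\le k_*$ is at most $C\kappa n^2\sqrt{1+w}$. Since $J_{\cP_0}=J$, only $J_{\cP_{k_*}}$ remains. It satisfies $\nu(J_{\cP_{k_*}})\le3\kappa n^{3/2}$, so by Proposition~\ref{prop:square} its Hamiltonian has norm at most $51\kappa n^2$.
\end{proof}

\section{Random Hamiltonians}\label{sec:random}

We now return to \eqref{eq:model} and prove Theorem~\ref{thm:main}. Throughout, $n$ is large. We use the following tools, for which we refer to \cite{Meckes,Vershynin}.
\begin{itemize}
\item A subset of the unit ball of a $d$-dimensional normed space has a $\delta$-net with at most $(1+2/\delta)^d$ points.
\item An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2L^2}$. For Haar measure on $\mathrm{SO}(d)$ with the Frobenius metric, the corresponding bound is $2e^{-cdu^2/L^2}$.
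\item (Sudakov) If $m$ centered jointly Gaussian variables have pairwise $L^2$ distances at least $\delta$, then their expected maximum is at least $c\,\delta\sqrt{\ln m}$.
\end{itemize}

\subsection{Flatness}

\begin{proposition}\label{prop:flat}
Let $J$ be a random antisymmetric tensor. Suppose that $\langle J,K\rangle$ is centered Gaussian with variance at most $C\|K\|_F^2$ for every fixed real tensor $K$. Then $J$ is $\kappa$-flat for a constant $\kappa$ with probability at least $1-e^{-cn^2}$.
\end{proposition}
\begin{proof}
A union bound over pairs from a $\frac14$-net of the unit sphere in $\R^{4n^2}$ gives $\|J\|_\op\le Cn$ outside an event of probability $e^{-n^2}$. In that case $\|J\|_F\le2n\|J\|_\op\le Cn^2$.

Fix $O$ and $\cP$, and let $s$ be the maximum of $\sqrt n$ and the block sizes. The indices of a nonzero entry of $(O\cdot J)_\cP$ split into two pairs, each of which lies in one block. There are at most $4ns$ such ordered pairs. So $(O\cdot J)_\cP$ is the projection of $O\cdot J$ onto a fixed subspace of dimension at most $48n^2s^2$. A $\frac12$-net of the unit sphere in this subspace shows that $\|(O\cdot J)_\cP\|_F\le Cns$ outside an event of probability $e^{-n^2s^2}\le e^{-n^3}$.

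We take a union bound over the at most $n^n$ partitions and over a $\frac1n$-net of $\mathrm O(2n)$ in operator norm, which has at most $(3n)^{4n^2}$ points. Moving $O$ to a nearest net point changes $O\cdot J$ by at most $\frac4n\|J\|_F\le Cn$ in Frobenius norm.
\end{proof}

Let $\xi=(t,v)$ be the standard Gaussian vector of coefficients in \eqref{eq:model}. Expanding in Majorana operators, we write
\[
H=h_0\,\Id+i\sum_{a,b}h_{ab}\gamma_a\gamma_b+H_J,
\]
with $h_0$ real and with $h$ and $J$ real and antisymmetric.

\begin{lemma}\label{lem:model}
We have $\|H\|\le Cn\|\xi\|_2$ for all $\xi$. With probability at least $1-e^{-cn}$, the tensor $J$ is $\kappa$-flat for an absolute constant $\kappa$, and $\|H-H_J\|\le Cn^2$.
\end{lemma}
\begin{proof}
The Majorana coefficients of a monomial in the $\mathbf a_j,\mathbf a_j^\dagger$ have absolute values summing to at most one. The coefficient of $\gamma_\alpha$ in $H$ involves $O(1)$, $O(n)$ or $O(n^2)$ coordinates of $\xi$ for $|\alpha|=4,2,0$, respectively. By the Schur test, the linear maps sending $\xi$ to $J$, $h$ and $h_0$ have Euclidean operator norms $O(1)$, $O(\sqrt n)$ and $O(n)$.

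The norm of the quadratic term is the trace norm of $h$. This is at most $\sqrt{2n}\,\|h\|_F$ and at most $2n\|h\|_\op$. Proposition~\ref{prop:square} gives $\|H_J\|\le Cn\|J\|_F$, and the first claim follows. Flatness follows from Proposition~\ref{prop:flat}. For unit vectors $x,y$, the Gaussian $x^Thy$ has variance $O(n)$, so a net gives $\|h\|_\op\le Cn$ outside an event of probability $e^{-n}$. Finally, $|h_0|\le n^2$ outside an event of probability $2e^{-cn^2}$.
\end{proof}

\subsection{Trial States}

Fix $n/4\le N\le3n/4$. Let $\Phi$ be the determinant in which the orbitals $1,\dots,N$ are occupied, and call the other orbitals \emph{virtual}. Let $\cH_k$ be the real span of the $N$-electron determinants with exactly $2k$ electrons in virtual orbitals. The block of $H$ that maps $\cH_k$ to $\cH_{k+1}$ is given by
\[
H_+=\sum_{p<q\ \mathrm{virtual}}\ \sum_{i<j\le N}g_{pqij}\,\mathbf a_p^\dagger\mathbf a_q^\dagger\mathbf a_i\mathbf a_j .
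\]
The $g_{pqij}$ are independent centered Gaussians of variance $2$, and they are independent of $H-H_+-H_+^T$. We first consider the configuration interaction spaces $\cH_0\oplus\dots\oplus\cH_\ell$.

\begin{proposition}\label{prop:ci}
Let $1\le\ell\le n/16$. With probability at least $1-e^{-cn^2}$, some state in $\cH_0\oplus\dots\oplus\cH_\ell$ has energy at most $-cn^2\sqrt\ell$.
\end{proposition}
\begin{proof}
Let $f=\max_{0\le k<\ell}\|H_+|_{\cH_k}\|$, so that $f^\ell\ge\|H_+^\ell\Phi\|$. The terms of $H_+$ commute, and a product of them vanishes unless their index sets are disjoint. Thus $H_+^\ell\Phi$ is $\ell!$ times a sum over unordered families of $\ell$ disjoint quadruples. Distinct families carry distinct squarefree monomials in $g$, and these are orthogonal. Therefore
\[
\E f^{2\ell}\ge\E\|H_+^\ell\Phi\|^2
=\ell!\,2^\ell\prod_{j=0}^{\ell-1}\binom{N-2j}2\binom{n-N-2j}2\ge(c\,\ell n^4)^\ell .
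\]
By Lemma~\ref{lem:model}, $f$ is a $Cn$-Lipschitz function of $\xi$. Hence $\|f-\E f\|_{L^{2\ell}}\le Cn\sqrt\ell$, and it follows that $\E f\ge cn^2\sqrt\ell$.

Choose $k<\ell$ and unit vectors $x\in\cH_k$, $y\in\cH_{k+1}$ with $y^TH_+x=f$, measurably in $g$. Then
\[
R_H(x-y)=-f+\tfrac12\big(x^THx+y^THy\big).
\]
The last term has conditional mean zero given $g$. So the least energy in $\cH_0\oplus\dots\oplus\cH_\ell$ has mean at most $-\E f$. It is also $Cn$-Lipschitz in $\xi$, and Gaussian concentration finishes the proof.
\end{proof}

For small ranks we use a single determinant with rotated orbitals.

\begin{proposition}\label{prop:slater}
With probability at least $1-e^{-cn^2}$, there is a real change of orbital basis $U$ with $R_H(U\Phi)\le-cn^2$.
\end{proposition}
\begin{proof}
Choose $m=\lfloor n/4\rfloor$ occupied orbitals $e_i$ and $m$ virtual orbitals $e_p$. For $A\in\mathrm{SO}(m)$, let $\Phi_A$ be obtained from $\Phi$ by replacing each chosen $e_i$ with $(e_i+\sum_pA_{pi}e_p)/\sqrt2$. For the chosen indices we have $\langle\mathbf a_p^\dagger\mathbf a_q^\dagger\mathbf a_i\mathbf a_j\rangle_{\Phi_A}=-\frac14(\wedge^2A)_{pq,ij}$. Keeping only the contribution of the corresponding $g_{pqij}$, we obtain
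\[
\E\big(R_H(\Phi_A)-R_H(\Phi_{A'})\big)^2\ge\tfrac12\|{\wedge^2A}-{\wedge^2A'}\|_F^2
=\tfrac12\big(m(m-1)-(\tr Z)^2+\tr Z^2\big),
\]
where $Z=A^TA'$. This is at least $m^2/4$ if $|\tr Z|\le m/2$ and $m\ge8$. For Haar distributed $Z$, concentration shows that $|\tr Z|>m/2$ has probability at most $2e^{-cm^2}$. A greedy choice therefore gives $e^{cm^2}$ matrices whose energies are pairwise at $L^2$ distance at least $m/2$. By Sudakov's inequality, the least of these energies has mean at most $-cm^2$. It is $Cn$-Lipschitz in $\xi$, so it concentrates as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the intersection of the events in Lemma~\ref{lem:model} and Propositions~\ref{prop:ci} and \ref{prop:slater}, over all $N$ and $\ell$.

For (i), Proposition~\ref{prop:square} gives $\|H\|\le Cn^2+17\sqrt n\,\nu(J)\le Cn^{5/2}$. The upper bound on $E_{0,N}$ is Proposition~\ref{prop:ci} with $\ell=\lfloor n/16\rfloor$.

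The first bound in (ii) follows from Theorem~\ref{thm:flat} and $\|H-H_J\|\le Cn^2$. Now let $\psi\in V_D$ be arbitrary. Then $P\psi\in V_D$, so the vectors $\psi_\pm=\frac12(\psi\pm P\psi)$ lie in $V_{2D}$. Since $U^\dagger HU$ commutes with $P$, the energy $R_H(U\psi)$ is a convex combination of the energies $R_H(U\psi_\pm)$ of the nonzero parts. After normalization these parts have width at most $\ln(2D)$ by Example~\ref{ex:tt}. This proves the second bound.

For (iii), put $r=n/\ln D$, which exceeds $e$. Let $x=\ln D/\ln r$ and $\ell=\lfloor x/32\rfloor$. If $\ell=0$, we use Proposition~\ref{prop:slater} with $\psi=\Phi\in V_1$. Otherwise $1\le\ell\le n/16$ and $1+x\le65\ell$. The space $\cH_0\oplus\dots\oplus\cH_\ell$ is spanned by at most $\sum_{j\le4\ell}\binom nj\le(en/4\ell)^{4\ell}$ determinants. Since $y\ln(en/y)$ is increasing for $y\le n$,
\[
4\ell\ln\frac{en}{4\ell}\le\frac x8\ln\frac{8en}x=\frac{\ln D}8\cdot\frac{\ln(8e\,r\ln r)}{\ln r}\le\ln D .
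\]
A tensor with at most $D$ nonzero entries lies in $V_D$. So Proposition~\ref{prop:ci} gives (iii) with $U=\Id$.
\end{proof}

\section{The SYK Model and its Volume Law}\label{sec:syk}

The quartic SYK Hamiltonian on $2n$ Majorana operators is
\[
H_{\rm SYK}=\sum_{|\alpha|=4}g_\alpha\gamma_\alpha,
\]
with independent standard normal $g_\alpha$. With probability tending to one, its ground state energy is at most $-cn^{5/2}$ \cite{HO}. Its coefficient tensor satisfies the hypothesis of Proposition~\ref{prop:flat}. Theorem~\ref{thm:flat} and the parity argument above give the following improvement of the bound $D=\Omega(\varepsilon n^{3/2})$ of \cite{ACKK}.

\begin{corollary}\label{cor:syk}
With probability tending to one, the following holds for all $U\in\cG$, $D\ge2$ and $\psi\in V_D$. If $U\psi$ attains a fraction $\varepsilon$ of the ground state energy of $H_{\rm SYK}$, then $D\ge e^{c\varepsilon^2n}$.
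\end{corollary}

Theorem~\ref{thm:flat} also shows that a state of low energy has linear entropy across some edge of every tree. For the ground state we can treat all sets of orbitals at once. We choose the ground state uniformly at random among those of definite parity. If both parities occur, we first pick one by a fair coin.

\begin{theorem}\label{thm:volume}
With probability tending to one, the ground state $\psi$ of $H_{\rm SYK}$ satisfies
\[
S_\psi(I)\ge c\,|I|\qquad\text{for all } I\subseteq[n]\text{ with } C\ln n\le|I|\le n/2 .
\]
\end{theorem}
\begin{proof}
Write $H_{\rm SYK}=H_J$. Let $O\in\mathrm{SO}(2n)$ be Haar distributed and independent of $(J,\psi)$, and let $U\in\cG$ correspond to $O$. Up to the phase of the state, $(O\cdot J,U^\dagger\psi)$ has the same law as $(J,\psi)$. So it suffices to prove the claim for $U^\dagger\psi$. We condition on $J$ and $\psi$, and we may assume $\|J\|_\op\le Cn$ and $\langle H_J\rangle_\psi\le-cn^{5/2}$.

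Fix $I$ with $|I|=m\le n/2$, and put $F=O^{-1}F_IO$. The energy of the $I$-odd part of $O\cdot J$ in the state $U^\dagger\psi$ is
\[
f(O)=\tfrac12\langle H_{J-F\cdot J}\rangle_\psi .
\]
The operator $\E F^{\otimes4}$ on $\wedge^4\R^{2n}$ is symmetric and commutes with the irreducible action of $\mathrm O(2n)$, so it is a scalar. Taking the trace shows that this scalar is $1-2p$, where $p\ge cm/n$ is the proportion of $4$-sets that meet $W_I$ in an odd number of elements. Hence $\E f=p\,\langle H_J\rangle_\psi\le-cmn^{3/2}$.

For a unit vector $x$, we have $\|J(x,\cdot,\cdot,\cdot)\|_F\le\sqrt{2n}\,\|J\|_\op$. Changing one tensor factor at a time, we obtain for all orthogonal $F'$ and $F''$
\begin{equation}\label{eq:lip}
\nu(F'\cdot J-F''\cdot J)\le10\sqrt n\,\|J\|_\op\|F'-F''\|_F\le Cn^{3/2}\|F'-F''\|_F .
\end{equation}
By Proposition~\ref{prop:square}, $f$ is therefore $Cn^2$-Lipschitz on $\mathrm{SO}(2n)$. Concentration gives $|f(O)|\ge cmn^{3/2}$ outside an event of probability $2e^{-cm^2}$.

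On the other hand, $\|\Id-F\|_F=2\sqrt{2m}$. So \eqref{eq:lip} and Proposition~\ref{prop:cut} give
\[
|f(O)|\le Cn^{3/2}\sqrt m\,\sqrt{1+S_{U^\dagger\psi}(I)}.
\]
Together these bounds yield $1+S_{U^\dagger\psi}(I)\ge cm$. There are at most $n^m$ sets of size $m$, and $\sum_{m\ge C\ln n}n^me^{-cm^2}$ tends to zero when $C$ is large enough.
\end{proof}

The two sides of \eqref{eq:intro} agree up to a constant when $\ln D$ is proportional to $n$. In general they differ by a factor of at most $C\sqrt{\ln(n/\ln D)}$, and we have not closed this gap. We expect that the trial states of Section~\ref{sec:random} have the right order.

\begin{conjecture}
The bound in Theorem~\ref{thm:main}(iii) is sharp up to a constant for all $D$. In particular, tensor trains of rank $n^k$ improve on the Hartree-Fock energy of \eqref{eq:model} by a factor of at most $C\sqrt{1+k}$.
\end{conjecture}

\end{document}
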